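\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\Do}{\mathrm{D}}
\newcommand{\Hd}{\dot{\mathrm{H}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DA}{\mathring{\mathcal{D}}_A}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
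\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Homogeneous Sobolev maximal regularity of arbitrary order\\ in arbitrary Banach spaces, with trace estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $-A$ generate a bounded holomorphic $\Co_0$-semigroup on a Banach space $X$, and let $q\in(1,\infty)$. For every $\alpha>-1+1/q$, we prove that global-in-time $\Hd^{\alpha,q}$-maximal regularity is equivalent to $\Le^q$-maximal regularity. We determine exactly the data that give a solution of this regularity, also at the critical orders $\alpha\in 1/q+\mathbb{N}_0$, and we prove trace and mixed derivative estimates. The lower bound on $\alpha$ is sharp, and power weights in time are allowed.

This extends a theorem of Gaudin, which requires $X$ to be UMD, $A$ to be injective and $\alpha<1/q$, and which uses bounded imaginary powers both for $\alpha<0$ and for the mixed derivatives. None of these assumptions is needed here.
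\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and results}

\subsubsection{The heat equation as a model case}

Let $p,q\in(1,\infty)$, and let $u$ solve $\partial_tu-\Delta u=f$ on $\R_+\times\R^d$ with $u(0)=u_0$. Since the Laplacian is not invertible, estimates that are uniform in time have to be homogeneous. For $-1+1/q<\alpha<1/q$, Gaudin \cite{Gau23} obtained
\[
\|u\|_{\Le^\infty(\R_+,\dot{\mathrm B}^{2+2\alpha-2/q}_{p,q})}\lesssim\|(\partial_tu,\Delta u)\|_{\Hd^{\alpha,q}(\R_+,\Le^p)}\lesssim\|f\|_{\Hd^{\alpha,q}(\R_+,\Le^p)}+\|u_0\|_{\dot{\mathrm B}^{2+2\alpha-2/q}_{p,q}}
\]
as a case of a theorem on the abstract Cauchy problem
\begin{equation}\tag{ACP}\label{ACP}
u'(t)+Au(t)=f(t),\quad t>0,\qquad u(0)=u_0,
\end{equation}
in a UMD space $X$. That theorem leaves three questions open.

The first is what happens for $\alpha\geqslant1/q$, where $f$ and $u_0$ can no longer be prescribed independently. For $1/q<\alpha<1+1/q$ and $u_0\in\mathrm H^{2,p}$, our result reads
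\[
\|(\partial_tu,\Delta u)\|_{\Hd^{\alpha,q}(\R_+,\Le^p)}\sim\|f\|_{\Hd^{\alpha,q}(\R_+,\Le^p)}+\|f(0)+\Delta u_0\|_{\dot{\mathrm B}^{2\alpha-2/q}_{p,q}}.
\]
For $\alpha=1/q$ the value $f(0)$ does not exist. The last term is then replaced by
\[
\Big(\int_0^\infty\big\|\tau\Delta e^{\tau\Delta}(\Delta u_0+f_\tau)\big\|_{\Le^p}^q\frac{\dd\tau}{\tau}\Big)^{1/q},
\]
where $f_\tau$ is a smooth average of $f$ over $(0,\tau)$.

The second question is whether the UMD property is needed. It rules out $X=\dot{\mathrm B}^s_{p,1}(\R^d)$, a standard space in fluid mechanics on which the Laplacian does have maximal regularity. The third is whether bounded imaginary powers (BIP) are needed. For $\alpha<0$, Gaudin expected that they are not \cite[Remark~4.8]{Gau23}.

Theorem~\ref{thm:main} answers all three. In every Banach space and for every $\alpha>-1+1/q$, the $\Le^q$-maximal regularity of $A$ is necessary and sufficient. The trace estimate, Proposition~\ref{prop:trace}, holds for every bounded holomorphic $\Co_0$-semigroup.

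\subsubsection{On the function spaces and the method}

The proof in \cite{Gau23} rests on the isomorphism $(\partial_t)^\alpha:\Hd^{\alpha,q}(\R_+,X)\to\Le^q(\R_+,X)$ and on extension by zero. The first tool uses the UMD property, see \cite{LMV18}, and the second fails for $\alpha\geqslant1/q$. We use neither. On the whole line, the maximal regularity operator commutes with $|\partial_t|^\alpha$ in any Banach space, so the difficulty lies entirely at $t=0$. The solution of \eqref{ACP} differs from a whole-line solution by an orbit of the semigroup. We measure this orbit by testing against operator-valued bump functions, which only involves positive kernels.

For $\alpha\geqslant1/q$ we work with seminorms on spaces of distributions. No completion or quotient is taken, so $f(0)$ keeps its meaning whenever it exists.

\subsection{Notation and conventions}

Throughout, $X$ is a complex Banach space and $A$ is a densely defined sectorial operator of angle less than $\pi/2$. Thus $\sup_{t>0}\|(tA)^je^{-tA}\|<\infty$ for all $j\in\mathbb N_0$. The domain $\Do(A)$ carries the graph norm. We fix
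\[
q\in(1,\infty),\qquad\gamma\in[0,q-1),\qquad\kappa:=\frac{1+\gamma}{q}\in[1/q,1),
\]
and we set $\Le^q_\gamma(\R,X):=\Le^q(\R,|t|^\gamma\dd t,X)$. The unweighted case is $\kappa=1/q$. To an order $\alpha>\kappa-1$ we attach the numbers
\[
\theta:=1+\alpha-\kappa>0,\qquad m:=\lfloor\theta\rfloor,\qquad n:=\lceil\theta\rceil-1.
\]
We call $\alpha$ \textbf{critical} if $\theta$ is an integer. Then $n=m-1$; otherwise $n=m$. Constants implied by $\lesssim$ and $\sim$ may depend on $A$ and on the exponents, but not on the data.

We write $\|a\|_*$ for the norm of $\tau\mapsto\|a(\tau)\|$ in $\Le^q(\R_+,\dd\tau/\tau)$. Hardy's inequality takes the form
\begin{equation}\label{eq:Hardy}
\Big\|\tau^{-\delta}\int_0^\tau a(\sigma)\frac{\dd\sigma}{\sigma}\Big\|_*\leqslant\delta^{-1}\|\tau^{-\delta}a\|_*,\qquad\delta>0.
\end{equation}
The Fourier multiplier with symbol $p$ is denoted by $p(D)$, so that $\partial_t$ has symbol $i\xi$. The space $\cS_0(\R,X)$ consists of the Schwartz functions whose Fourier transform has compact support in $\R\setminus\{0\}$.

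For $\Phi$ defined on $\R$, put $\Phi_{t,\tau}(s):=\tau^{-1}\Phi((s-t)/\tau)$. We fix $\phi\in\Co_c^\infty((0,1/2))$ with $\int\phi=1$, and let $\psi(s):=s\phi(s)$. For $w\in\cD'(\R_+,X)$, $t\geqslant0$ and $\tau>0$,
\begin{equation}\label{eq:av}
\partial_t\pa{w}{\phi_{t,\tau}}=\pa{w'}{\phi_{t,\tau}},\qquad\partial_\tau\pa{w}{\phi_{t,\tau}}=\pa{w'}{\psi_{t,\tau}}.
\end{equation}
Locally, $w$ is a derivative of finite order of a continuous function. Integration by parts therefore defines $\pa w\Phi\in X$ for $\Phi\in\Co_c^\infty(\R_+,\mathcal L(X))$. This pairing is the limit of $\int\Phi(s)\pa{w}{\phi_{s,\varepsilon}}\dd s$ as $\varepsilon\to0$, so identities such as the Leibniz rule carry over from smooth functions. We set $\cT:=\Co_c^\infty((0,1),\mathcal L(X))$ and identify scalars with multiples of the identity.

\subsection{Plan of the paper}

Section~2 reviews earlier work. Section~3 defines the Sobolev spaces and estimates the local averages of their elements. Section~4 introduces mild solutions, proves the preliminary lemmas, and ends with Theorem~\ref{thm:main} and Corollary~\ref{cor:range}.

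\section{A short review of known results}

\subsection{Lebesgue regularity in time}

The operator $A$ has \textbf{$\Le^q$-maximal regularity} if $u(t)=\int_0^te^{-(t-s)A}f(s)\dd s$ satisfies $\|Au\|_{\Le^q(\R_+,X)}\lesssim\|f\|_{\Le^q(\R_+,X)}$ for all $f\in\Le^q(\R_+,X)$. This property does not depend on $q$, and it follows from its analogue for $q=1$; see \cite[Chapter~17]{HNVW23}. Pr\"uss and Simonett \cite{PS04} showed that it is stable under the weights $t^\gamma$.

It always holds in Hilbert spaces \cite{dS64}, although BIP may fail there \cite{BC91}. In UMD spaces it follows from BIP of type less than $\pi/2$ \cite{DV87}, and it is characterized by $\mathcal R$-sectoriality \cite{Wei01}. Outside this class, Lorist, van Neerven, Veraar and Weis \cite{LNVW26} recently showed that $\mathcal R$-sectoriality and a bounded $\mathrm H^\infty$-calculus together are not sufficient. For this reason we take maximal regularity itself as the hypothesis.

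\subsection{The homogeneous theory}\label{sec:hom}

Danchin, Hieber, Mucha and Tolksdorf \cite[Chapter~2]{DHMT20} work under the following assumption.
\begin{itemize}
\item[(H)] The operator $A$ is injective, and $\|Ax\|\sim\|x\|_Y$ on $\Do(A)$ for a normed space $Y$ that lies with $X$ in a common Hausdorff topological vector space. The closure $\Do(\mathring A)$ of $\Do(A)$ in $Y$ satisfies $X\cap\Do(\mathring A)=\Do(A)$.
\end{itemize}
Then $A$ extends by continuity to $\mathring A:\Do(\mathring A)\to X$, and the semigroup extends to $X+\Do(\mathring A)$. For $u_0=x_0+a_0$ in this sum and $t>0$,
\begin{equation}\label{eq:ext}
-\partial_te^{-tA}u_0=\mathring Ae^{-tA}u_0=Ae^{-tA}x_0+e^{-tA}\mathring Aa_0\in X.
\end{equation}
For $\delta\in(0,1)$, the space $\DA(\delta,q)$ consists of those $u_0$ for which
\[
\|u_0\|_{\DA(\delta,q)}:=\|\tau^{1-\delta}\mathring Ae^{-\tau A}u_0\|_*<\infty.
\]
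When (H) is not assumed, we use the same notation for $u_0\in X$, with $A$ in place of $\mathring A$. This gives a seminorm. The global estimates of \cite{DHMT20} were extended by Kr\'ol, Masty{\l}o and Sarnowski \cite{KMS25}, with Banach function norms in time.

The closest result to ours is the following.

\begin{theorem}[{\cite[Theorem~4.7]{Gau23}, on $\R_+$}]\label{thm:G}
Let $X$ be UMD, assume \textup{(H)}, and let $\gamma=0$ and $-1+1/q<\alpha<1/q$. Assume that $A$ has $\Le^q$-maximal regularity if $\alpha\geqslant0$, and BIP of type less than $\pi/2$ if $\alpha<0$. Then the solution of \eqref{ACP} is continuous in $\DA(\theta,q)$, and
\[
\sup_{t\geqslant0}\|u(t)\|_{\DA(\theta,q)}\lesssim\|(u',Au)\|_{\Hd^{\alpha,q}(\R_+,X)}\lesssim\|f\|_{\Hd^{\alpha,q}(\R_+,X)}+\|u_0\|_{\DA(\theta,q)}.
\]
If $A$ has BIP of type less than $\pi/2$ and $u_0\in X$, the right-hand side also bounds $(-\partial_t)^{1-\beta}A^\beta u$ in $\Hd^{\alpha,q}(\R_+,X)$ for $\beta\in[0,1]$.
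\end{theorem}

\subsection{Other scales of time regularity}

In H\"older and Besov spaces in time, maximal regularity needs no geometric assumption \cite{Sin85,Ama97}. The condition on $f(0)-Au_0$ is classical in the H\"older theory \cite{Sin85,Lun95}. Integral compatibility conditions at critical orders go back to Lions and Magenes \cite{LM72} and Grisvard \cite{Gri69}. Inhomogeneous weighted Bessel potential spaces with values in a UMD space are treated in \cite[Chapter~3]{PS16}.

Meyries and Veraar \cite{MV14} and Agresti, Lindemulder and Veraar \cite{ALV23} proved trace theorems without geometric assumptions. The latter also give homogeneous versions, in which the norm of $Au$ is a weighted Lebesgue norm in time. The mixed derivative estimate for the causal derivative and $u_0=0$ goes back to Sobolevskii \cite{Sob75}. To our knowledge, Theorem~\ref{thm:G} had not been extended to negative orders without BIP, to spaces without UMD, or to $\alpha\geqslant1/q$.

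\section{Homogeneous Sobolev spaces with values in a Banach space}

\subsection{Riesz potential spaces on an interval}

\begin{lemma}\label{lem:kernel}
Let $p$ be positively homogeneous of degree $\sigma>-1$ on $\R\setminus\{0\}$, and let $N>\sigma+1$ be an integer. If $\Phi$ is a Banach-valued $\Co^N$ function supported in $[-L,L]$, then
\[
\|p(D)\Phi(s)\|\leqslant C_{p,L}\|\Phi\|_{\Co^N}(1+|s|)^{-1-\sigma},\qquad s\in\R.
\]
\end{lemma}

\begin{proof}
Since $\|\widehat\Phi(\xi)\|\lesssim\|\Phi\|_{\Co^N}(1+|\xi|)^{-N}$, the function $p\widehat\Phi$ is integrable, and so $p(D)\Phi$ is bounded. The kernel of $p(D)$ is homogeneous of degree $-1-\sigma$ and smooth away from $0$. This gives the estimate for $|s|\geqslant2L$.
\end{proof}

Let $\alpha\in\R$ and $k\in\mathbb N_0$ with $k>\alpha-\kappa$. For $\varphi\in\Co_c^\infty(\R)$, put $J^\sharp_{k,\alpha}\varphi:=(-\partial_t)^k|D|^{-\alpha}\varphi$. By Lemma~\ref{lem:kernel}, this function is $O((1+|s|)^{-b})$ with $b=1+k-\alpha>1-\kappa$. Hence $|s|^{-\gamma/q}J^\sharp_{k,\alpha}\varphi\in\Le^{q'}(\R)$, and
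\[
\pa{J_{k,\alpha}g}{\varphi}:=\int_\R(J^\sharp_{k,\alpha}\varphi)(s)\,g(s)\dd s
\]
defines a continuous map $J_{k,\alpha}:\Le^q_\gamma(\R,X)\to\cD'(\R,X)$. By mollification, the same formula holds for operator-valued $\varphi$. Clearly $\partial_tJ_{k,\alpha}=J_{k+1,\alpha}$, and $J_{k,\alpha}=\partial_t^k|D|^{-\alpha}$ on $\cS_0(\R,X)$.

The space $\cS_0(\R,X)$ is dense in $\Le^q_\gamma(\R,X)$. Indeed, let $\varrho\in\Co_c^\infty(\R)$ equal $1$ near $0$, and let $g\in\Co_c^\infty(\R,X)$. Then
\begin{equation}\label{eq:dense}
g_j:=\varrho(D/j)g-\varrho(jD)g\longrightarrow g\quad\text{in }\Le^q_\gamma(\R,X),
\end{equation}
because the first term converges in the Schwartz space and the second has norm $O(j^{\kappa-1})$.

If $\alpha>\kappa-1$ and $\eta\in\Co_c^N(\R,X)$ with $N>\alpha+1$, then
\begin{equation}\label{eq:inv}
|D|^\alpha\eta\in\Le^q_\gamma(\R,X)\qquad\text{and}\qquad J_{k,\alpha}|D|^\alpha\eta=\eta^{(k)}.
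\end{equation}
The first assertion follows from Lemma~\ref{lem:kernel}. The second follows from Fubini's theorem: both $|D|^\alpha\eta$ and $J^\sharp_{k,\alpha}\varphi$ have integrable Fourier transforms, the former is integrable if $\alpha\geqslant0$, and the latter is integrable if $\alpha<0$.

\begin{definition}\label{def:H}
Let $I=(0,T)$ with $T\in(0,\infty]$, let $\alpha\in\R$, and let $m$ be the least nonnegative integer greater than $\alpha-\kappa$. A distribution $f\in\cD'(I,X)$ belongs to $\Hd^{\alpha,q}_\gamma(I,X)$ if
\[
f^{(m)}=J_{m,\alpha}g\quad\text{on }I
\]
for some $g\in\Le^q_\gamma(\R,X)$. We call $g$ a \textbf{representative} of $f$. The seminorm of $f$ is the infimum of $\|g\|_{\Le^q_\gamma}$ over all representatives.
\end{definition}

For $\alpha>\kappa-1$ we have $m=\lfloor\theta\rfloor$, as before. The seminorm vanishes exactly on the polynomials of degree less than $m$. For $\gamma=0$ and $-1+1/q<\alpha<1/q$, we obtain the restrictions to $I$ of $|D|^{-\alpha}\Le^q(\R,X)$ with the quotient norm, which is the space of \cite{Gau23}.

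From now on $\alpha>\kappa-1$, and we write $\HH:=\Hd^{\alpha,q}_\gamma(\R_+,X)$.

\subsection{Local averages}

The next lemma is a form of Jawerth's embedding \cite{Jaw77}. Rearrangements were used to prove that embedding by Vyb\'iral \cite{Vyb08}.

\begin{lemma}\label{lem:maj}
For $g\in\Le^q_\gamma(\R,X)$ there is a nonincreasing function $\Omega:\R_+\to[0,\infty)$ such that
\[
\|\pa{J_{m,\alpha}g}{\Phi_{t,\tau}}\|\leqslant\|\Phi\|_{\Co^2}\,\Omega(\tau)\qquad(\Phi\in\cT,\ t\geqslant0,\ \tau>0),
\]
and
\[
\|\tau^{m+1-\theta}\Omega\|_*+\sup_{\tau>0}\tau^{m+1-\theta}\Omega(\tau)\lesssim\|g\|_{\Le^q_\gamma}.
\]
\end{lemma}

\begin{proof}
Put $b=1+m-\alpha$, so that $1-\kappa<b<2$. By Lemma~\ref{lem:kernel} and scaling,
\[
\|\pa{J_{m,\alpha}g}{\Phi_{t,\tau}}\|\leqslant C\|\Phi\|_{\Co^2}\int_\R\frac{\|g(r)\|}{(\tau+|r-t|)^b}\dd r.
\]
Let $g^\#$ be the symmetric decreasing rearrangement of $\|g(\cdot)\|$. By the Hardy--Littlewood inequality $\int FG\leqslant\int F^\#G^\#$, we may take
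\[
\Omega(\tau):=C\int_\R(\tau+|r|)^{-b}g^\#(r)\dd r.
\]
Among sets of a given length, the centred interval has the least measure for $|r|^\gamma\dd r$, because $\gamma\geqslant0$. Hence $\|g^\#\|_{\Le^q_\gamma}\leqslant\|g\|_{\Le^q_\gamma}$. Now
\[
\tau^{m+1-\theta}\Omega(\tau)=C\int_\R(1+|s|)^{-b}\,\tau^\kappa g^\#(\tau s)\dd s,\qquad\|\tau^\kappa g^\#(\tau s)\|_*\leqslant|s|^{-\kappa}\|g^\#\|_{\Le^q_\gamma}.
\]
Since $\int(1+|s|)^{-b}|s|^{-\kappa}\dd s<\infty$, Minkowski's inequality gives the bound for $\|\cdot\|_*$. The bound for the supremum follows by monotonicity.
\end{proof}

For $f\in\HH$, we apply the lemma to a representative with $\|g\|_{\Le^q_\gamma}\leqslant2\|f\|_\HH$ and call $\Omega$ a \textbf{majorant} of $f$. It controls the averages of $f^{(m)}$.

We call $h\in\cD'(\R_+,X)$ \textbf{admissible} if it has a primitive that is locally H\"older continuous on $[0,\infty)$. If $h'$ is admissible, then $h$ is locally H\"older continuous, hence admissible.

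\begin{lemma}\label{lem:osc}
Let $f\in\HH$ have majorant $\Omega$, and put $h=f^{(n)}$.
\begin{enumerate}
\item If $\alpha$ is critical and $c(t,\tau):=\pa h{\phi_{t,\tau}}$, then for $\Phi\in\cT$, $t\geqslant0$ and $0<\sigma\leqslant\tau$,
\[
\|\pa{h-c(t,\tau)}{\Phi_{t,\sigma}}\|\lesssim\|\Phi\|_{\Co^2}\Big(\sigma\Omega(\sigma)+\int_\sigma^\tau\Omega(r)\dd r\Big).
\]
\item In all cases $h$ is admissible. In particular, $f\in\Co^{n-1}([0,\infty),X)$ if $n\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $h'=f^{(m)}$. Write $\Phi-\phi\int\Phi=\Psi'$, with $\Psi\in\cT$ and $\|\Psi\|_{\Co^2}\lesssim\|\Phi\|_{\Co^2}$. Then
\[
\pa{h-c(t,\sigma)}{\Phi_{t,\sigma}}=-\sigma\pa{h'}{\Psi_{t,\sigma}},\qquad c(t,\tau)-c(t,\sigma)=\int_\sigma^\tau\pa{h'}{\psi_{t,r}}\dd r,
\]
the latter by \eqref{eq:av}. It remains to apply Lemma~\ref{lem:maj}.

(ii) Fix $T<\infty$. There are $C>0$ and $\delta\in(0,1)$ such that
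\[
\|\pa h{\phi_{t,\sigma}}\|+\|\pa h{\psi_{t,\sigma}}\|\leqslant C\sigma^{\delta-1}\qquad(0\leqslant t\leqslant T,\ 0<\sigma\leqslant1).
\]
If $\alpha$ is not critical, this is Lemma~\ref{lem:maj} with $\delta=\theta-m$. If $\alpha$ is critical, then $\Omega(r)=O(1/r)$, and (i) with $\tau=1$ gives the better bound $C(1+|\log\sigma|)$.

Let $H$ be a primitive of $h$, and put $H_\sigma(t)=\pa H{\phi_{t,\sigma}}$. By \eqref{eq:av}, $H_\sigma$ is Lipschitz on $[0,T]$ with constant $C\sigma^{\delta-1}$, and it converges uniformly as $\sigma\to0$ with error $O(\sigma^\delta)$. Its limit is $H$. Comparing $H(t)$ and $H(t')$ through $H_\sigma$ with $\sigma=|t-t'|$ shows that $H$ is $\delta$-H\"older.
\end{proof}

\section{Global-in-time maximal regularity and the trace estimate}

\subsection{Mild solutions and compatible data}

An \textbf{orbit} is a function $z:\R_+\to X$ with $z(t+s)=e^{-sA}z(t)$ for all $s,t>0$. Our basic test function is
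\[
E^{t,\tau}(s):=\phi_{t,\tau}(s)\,e^{-(t+\tau-s)A}.
\]
Fix $j\in\mathbb N_0$ and $\varphi\in\{\phi,\psi\}$. By analyticity, the functions
\begin{equation}\label{eq:bumps}
s\longmapsto\varphi(s)(\tau A)^je^{-(\tau-\sigma s)A},\qquad0<\sigma\leqslant\tau,
\end{equation}
belong to $\cT$ and are uniformly bounded in $\Co^2$. In particular, $(\tau A)^jE^{t,\tau}=\Phi_{t,\tau}$ for one such function $\Phi$.

\begin{lemma}\label{lem:orbit}
If $z\in\cD'(\R_+,\Do(A))$ and $z'+Az=0$, then $z$ is an orbit and $z(\tau)=\pa z{E^{0,\tau}}$.
\end{lemma}

\begin{proof}
The function $z_\varepsilon(t)=\pa z{\phi_{t,\varepsilon}}$ is a classical solution, hence an orbit. Therefore $z_\varepsilon(\tau)=\int E^{0,\tau}(s)z_\varepsilon(s)\dd s$. As $\varepsilon\to0$, the right-hand side tends to $\pa z{E^{0,\tau}}$ locally uniformly in $\tau>0$, while $z_\varepsilon\to z$ in $\cD'$.
\end{proof}

\begin{definition}
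Let $h$ be admissible and $x\in X$. A \textbf{mild solution} with data $(h,x)$ is a function $v\in\Co([0,\infty),X)$ with $v(0)=x$, $v\in\cD'(\R_+,\Do(A))$ and $v'+Av=h$.
\end{definition}

Mild solutions are unique by Lemma~\ref{lem:orbit}, and the same argument gives uniqueness on each interval $[0,T)$. For existence we use a classical theorem \cite{Sin85}, \cite[Theorem~4.3.1]{Lun95}: \emph{if $F$ is locally H\"older continuous on $[0,\infty)$ and $y\in\Do(A)$, then $w'+Aw=F$, $w(0)=y$, has a solution in $\Co^1([0,\infty),X)\cap\Co([0,\infty),\Do(A))$.} Take $y=0$, and let $F$ be the primitive of $h$ with $F(0)=x$. Then $v=w'$ is the mild solution. For locally integrable $h$, it is given by Duhamel's formula.

Suppose that $h'$ is admissible too. If $x\in\Do(A)$, the same theorem shows that $v\in\Co^1([0,\infty),X)$, and $v'$ is the mild solution with data $(h',h(0)-Ax)$. Conversely, if $v\in\Co^1([0,\infty),X)$, then $A\pa v{\phi_{0,\sigma}}\to h(0)-v'(0)$ as $\sigma\to0$. Hence $x\in\Do(A)$, since $A$ is closed.

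\begin{definition}\label{def:N}
A pair $(f,u_0)\in\HH\times X$ is \textbf{compatible} if the recursion
\[
u_{j+1}:=f^{(j)}(0)-Au_j,\qquad0\leqslant j<n,
\]
is defined, that is, if $u_0,\dots,u_{n-1}\in\Do(A)$. There is no condition when $n=0$. For a compatible pair we put
\[
\cN(f,u_0):=\begin{cases}\|u_n\|_{\DA(\theta-n,q)}&\text{if $\alpha$ is not critical,}\\[3pt]
\big\|\tau\big(A^2e^{-\tau A}u_n-Ae^{-\tau A}\pa{f^{(n)}}{\phi_{0,\tau}}\big)\big\|_*&\text{if $\alpha$ is critical.}\end{cases}
\]
For all other pairs we put $\cN(f,u_0):=\infty$.
\end{definition}

By Lemma~\ref{lem:osc}(ii), \eqref{ACP} has a mild solution $u$ for every $(f,u_0)\in\HH\times X$. By induction, the pair is compatible if and only if $u\in\Co^n([0,\infty),X)$. In that case $u^{(n)}$ is the mild solution with data $(f^{(n)},u_n)$, and we set
\[
R(t,\tau):=\begin{cases}-Ae^{-\tau A}u^{(n)}(t)&\text{if $\alpha$ is not critical,}\\
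A^2e^{-\tau A}u^{(n)}(t)-Ae^{-\tau A}\pa{f^{(n)}}{\phi_{t,\tau}}&\text{if $\alpha$ is critical.}\end{cases}
\]
In both cases
\begin{equation}\label{eq:NR}
\cN(f,u_0)=\|\tau^{m+1-\theta}R(0,\tau)\|_*.
\end{equation}

\subsection{Preparatory lemmas}

We first show that an orbit with the right weighted integrability has a representative.

\begin{lemma}\label{lem:synth}
Let $k\in\mathbb N_0$ with $k>\alpha-\kappa$, and let $z$ be an orbit with $K:=\|\tau^{k+1-\theta}z\|_*<\infty$. Then $z=J_{k,\alpha}g$ on $\R_+$ for some $g$ with $\|g\|_{\Le^q_\gamma}\lesssim K$.
\end{lemma}

\begin{proof}
We have $k+1-\theta>0$, and $\|z(t)\|\lesssim\|z(s)\|$ for $s\leqslant t$. Hence $z(t)$ decays like a power of $t$ at infinity, and so does $t^jz^{(j)}(t)=(-tA)^je^{-tA/2}z(t/2)$ for each $j$. Fix an integer $L>\alpha+3$. Choose $\eta\in\Co_c^{L-2+k}(\R)$ with $\eta^{(k)}(s)=(1-s)_+^{L-1}/(L-1)!$ for $s>0$. Taylor's formula at infinity gives
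\begin{equation}\label{eq:Taylor}
z(t)=\int_0^\infty\eta^{(k)}(t/\tau)\,a(\tau)\frac{\dd\tau}\tau,\qquad a(\tau):=(\tau A)^Lz(\tau),\qquad t>0.
\end{equation}
Here $\|a(\tau)\|\lesssim\|z(\tau/2)\|$. Put $\zeta=|D|^\alpha\eta$ and
\[
g(t):=\int_0^\infty\tau^{k-\alpha}\zeta(t/\tau)\,a(\tau)\frac{\dd\tau}\tau,\qquad t\in\R\setminus\{0\}.
\]
The substitution $\tau=|t|/s$ and Minkowski's inequality yield
\begin{equation}\label{eq:Mink}
\|g\|_{\Le^q_\gamma}\leqslant\Big(\int_\R|s|^{\kappa-1}|\zeta(s)|\dd s\Big)\|\tau^{k+1-\theta}a\|_*.
\end{equation}
The integral is finite, because $|\zeta(s)|\lesssim(1+|s|)^{-1-\alpha}$ and $1+\alpha>\kappa$. The same bound holds with absolute values inside the integral defining $g$, so Fubini's theorem allows us to apply $J_{k,\alpha}$ under that integral. By \eqref{eq:inv}, $J_{k,\alpha}[\tau^{k-\alpha}\zeta(\cdot/\tau)]=\eta^{(k)}(\cdot/\tau)$. Thus $J_{k,\alpha}g=z$ on $\R_+$ by \eqref{eq:Taylor}.
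\end{proof}

The next lemma is the main step. It compares $R$ with an average of $u^{(m+1)}$, with an error that depends on $f$ only.

\begin{lemma}\label{lem:key}
Let $(f,u_0)\in\HH\times X$ be compatible, with mild solution $u$. Then
\[
\Big\|\tau^{m+1-\theta}\sup_{t\geqslant0}\big\|\pa{u^{(m+1)}}{E^{t,\tau}}-R(t,\tau)\big\|\Big\|_*\lesssim\|f\|_\HH.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a majorant of $f$. Fix $t\geqslant0$ and $\tau>0$, and write $E=E^{t,\tau}$, $v=u^{(n)}$ and $h=f^{(n)}$.

\textbf{Step 1:} A local estimate. Let $w$ be continuous on $[t,\infty)$ with $w'+Aw=F$ on $(t,\infty)$. Assume that $\|\pa F{\Phi_{t,\sigma}}\|\leqslant\|\Phi\|_{\Co^2}\rho(\sigma)$ for all $\Phi\in\cT$ and $0<\sigma\leqslant\tau$. We claim that
\begin{equation}\label{eq:local}
\big\|\pa w{A^jE}-A^je^{-\tau A}w(t)\big\|\lesssim\tau^{-j}\int_0^\tau\rho(\sigma)\dd\sigma,\qquad j=1,2.
\end{equation}
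The function $y(s)=A^je^{-(t+\tau-s)A}w(s)$ is continuous on $[t,t+\tau)$, and $y'=A^je^{-(t+\tau-s)A}F$. By \eqref{eq:av},
\[
\pa w{A^jE}-A^je^{-\tau A}w(t)=\pa y{\phi_{t,\tau}}-y(t)=\int_0^\tau\pa{y'}{\psi_{t,\sigma}}\dd\sigma.
\]
The integrand equals $\tau^{-j}\pa F{\Phi_{t,\sigma}}$, with $\Phi$ as in \eqref{eq:bumps}. This proves the claim.

\textbf{Step 2:} The case where $\alpha$ is not critical. Here $n=m$, and the equation $v'+Av=h$ gives
\[
\pa{v'}E-R(t,\tau)=\pa hE-\big(\pa v{AE}-Ae^{-\tau A}v(t)\big).
\]
Apply \eqref{eq:local} with $\rho=\Omega$. Since $\Omega$ is nonincreasing, the right-hand side has norm at most $C\tau^{-1}\int_0^\tau\Omega$. This bound does not depend on $t$. We conclude by \eqref{eq:Hardy} with $\delta=\theta-m>0$.

\textbf{Step 3:} The case where $\alpha$ is critical. Here $u^{(m+1)}=v''$ and $\|\tau\Omega\|_*\lesssim\|f\|_\HH$. Put $c=\pa h{\phi_{t,\tau}}$ and
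\[
w(s):=v(s)-\int_t^se^{-(r-t)A}c\dd r,\qquad s\geqslant t.
\]
Then $w(t)=v(t)$, $w'+Aw=h-c$, and $v''=w''-Ae^{-(\cdot-t)A}c$. The last term satisfies $\pa{Ae^{-(\cdot-t)A}c}E=Ae^{-\tau A}c$. Using the equation for $w$ twice, we obtain
\[
\pa{v''}E-R(t,\tau)=\pa{h'}E-\pa{h-c}{AE}+\big(\pa w{A^2E}-A^2e^{-\tau A}w(t)\big).
\]
By Lemma~\ref{lem:maj} and Lemma~\ref{lem:osc}(i), the first two terms have norm at most $C\Omega(\tau)$. Lemma~\ref{lem:osc}(i) also allows us to apply \eqref{eq:local} to $F=h-c$ with
\[
\rho(\sigma)=C\Big(\sigma\Omega(\sigma)+\int_\sigma^\tau\Omega\Big),\qquad\int_0^\tau\rho=2C\int_0^\tau r\Omega(r)\dd r.
\]
Altogether, $\|\pa{v''}E-R(t,\tau)\|\lesssim\tau^{-2}\int_0^\tau r\Omega(r)\dd r$, uniformly in $t$. We conclude by \eqref{eq:Hardy} with $\delta=1$.
\end{proof}

The trace estimate follows at once. It does not use maximal regularity, and the supremum in time sits inside the integral.

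\begin{proposition}\label{prop:trace}
Let $u\in\cD'(\R_+,\Do(A))$ with $u',Au\in\HH$, and put $f=u'+Au$. Then $u\in\Co^n([0,\infty),X)$, and
\begin{equation}\label{eq:trace}
\cN(f,u(0))\leqslant\Big\|\tau^{m+1-\theta}\sup_{t\geqslant0}\|R(t,\tau)\|\Big\|_*\lesssim\|(u',Au)\|_\HH.
\end{equation}
If $\alpha$ is not critical, then $u^{(m)}$ is bounded and continuous on $[0,\infty)$ with values in $\DA(\theta-m,q)$, and
\[
\sup_{t\geqslant0}\|u^{(m)}(t)\|_{\DA(\theta-m,q)}\lesssim\|(u',Au)\|_\HH.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:osc}(ii), applied to $u'$, gives $u\in\Co^n([0,\infty),X)$. So $u$ is a mild solution with compatible data. If $\Omega$ is a majorant of $u'$, then $\|\pa{u^{(m+1)}}{E^{t,\tau}}\|\lesssim\Omega(\tau)$ for all $t\geqslant0$. Together with Lemma~\ref{lem:key} and \eqref{eq:NR}, this proves \eqref{eq:trace}. The last bound is contained in \eqref{eq:trace}. Continuity follows by dominated convergence in $\tau$, since $R(\cdot,\tau)$ is continuous for each $\tau$.
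\end{proof}

We turn to the equation on the whole line. For $\xi\neq0$ and $\beta\in(0,1)$, put
\[
\mu(\xi)=A(i\xi+A)^{-1},\qquad\nu(\xi)=i\xi(i\xi+A)^{-1}=1-\mu(\xi),\qquad\mu_\beta(\xi)=|\xi|^{1-\beta}A^\beta(i\xi+A)^{-1}.
\]
Define $M=\mu(D)$ on Schwartz functions and $M_\beta=\mu_\beta(D)$ on $\cS_0(\R,X)$. For $g\in\Co_c^\infty(\R,X)$ we have
\[
Mg(t)=A\int_{-\infty}^te^{-(t-s)A}g(s)\dd s,
\]
as one sees by replacing $A$ with $A+\varepsilon$ and letting $\varepsilon\to0$. By translation invariance and density, $A$ has $\Le^q$-maximal regularity if and only if $\|Mg\|_{\Le^q}\lesssim\|g\|_{\Le^q}$ for these $g$.

We use two standard facts on fractional powers, valid for $x\in\Do(A)$; see \cite{Haa06}:
\begin{equation}\label{eq:Bal}
A^\beta x=\frac{\sin\pi\beta}\pi\int_0^\infty\lambda^{\beta-1}A(\lambda+A)^{-1}x\dd\lambda,\qquad\|A^\beta x\|\lesssim\|x\|^{1-\beta}\|Ax\|^\beta.
\end{equation}

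\begin{lemma}\label{lem:line}
Assume that $A$ has $\Le^q$-maximal regularity. Then $M$ and $M_\beta$ extend to bounded operators on $\Le^q_\gamma(\R,X)$. For $g$ in this space, $V:=J_{m,\alpha}(g-Mg)$ belongs to $\cD'(\R,\Do(A))$, and
\begin{equation}\label{eq:line}
V'+AV=(J_{m,\alpha}g)',\qquad A^\beta V=J_{m+1,\alpha+1-\beta}M_\beta g.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The operator $M$. We follow the argument of \cite{Ste57,PS04}. Let $w(t)=|t|^{\gamma/q}$ and $g\in\Co_c^\infty(\R\setminus\{0\},X)$. Since $\|Ae^{-sA}\|\lesssim1/s$,
\[
\|w(t)Mg(t)-M(wg)(t)\|\lesssim\int_\R\frac{|w(t)-w(s)|}{|t-s|}\|g(s)\|\dd s=\int_\R\frac{\big||r|^{-\gamma/q}-1\big|}{|1-r|}\|(wg)(tr)\|\dd r.
\]
The last kernel is integrable against $|r|^{-1/q}\dd r$, because $\kappa<1$. Minkowski's inequality gives $\|Mg\|_{\Le^q_\gamma}\lesssim\|g\|_{\Le^q_\gamma}$. This bound passes to Schwartz functions by simultaneous approximation in $\Le^q$ and $\Le^q_\gamma$.

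\textbf{Step 2:} The operator $M_\beta$. The sectoriality angle is less than $\pi/2$, so the ray of integration in \eqref{eq:Bal} may be turned to $\pm i\R_+$. Subtracting the two resulting formulas gives
\[
A^\beta x=c_\beta\int_0^\infty s^\beta A(A+is)^{-1}(A-is)^{-1}x\dd s,\qquad c_\beta=\frac2\pi\cos\frac{\pi\beta}2.
\]
Take $x\in(i\xi+A)^{-1}X$ and substitute $s=r|\xi|$. Then
\begin{align*}
\mu_\beta(\xi)&=c_\beta\int_0^\infty r^\beta\xi^2A(A+ir\xi)^{-1}(A-ir\xi)^{-1}(A+i\xi)^{-1}\dd r\\
&=c_\beta\int_0^1r^{\beta-1}\mu(r\xi)\nu(-r\xi)\nu(\xi)\dd r+c_\beta\int_1^\infty r^{\beta-2}\nu(r\xi)\nu(-r\xi)\mu(\xi)\dd r.
\end{align*}
For real $r\neq0$, the operator $\mu(rD)$ is conjugate to $M$ by $g\mapsto g(r\,\cdot)$. This map is a multiple of an isometry of $\Le^q_\gamma(\R,X)$, so $\mu(rD)$ has the same norm as $M$. Both integrals in $r$ converge, and hence $M_\beta$ is bounded.

\textbf{Step 3:} The identities. For $g\in\cS_0(\R,X)$ we have $\widehat V=(i\xi)^{m+1}|\xi|^{-\alpha}(i\xi+A)^{-1}\widehat g$, which gives \eqref{eq:line}. The general case follows from the density of $\cS_0(\R,X)$, the continuity of the maps $J_{k,\alpha}$, and the closedness of $A$ and $A^\beta$.
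\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a densely defined sectorial operator of angle less than $\pi/2$ on a complex Banach space $X$. Let $q\in(1,\infty)$, $\gamma\in[0,q-1)$ and $\alpha>-1+(1+\gamma)/q$, and put $\HH=\Hd^{\alpha,q}_\gamma(\R_+,X)$. The following are equivalent.
\begin{enumerate}
\item The operator $A$ has $\Le^q$-maximal regularity.
\item For all $f\in\HH$ and $u_0\in X$, the mild solution of \eqref{ACP} satisfies $u',Au\in\HH$ if and only if $\cN(f,u_0)<\infty$, and then
\begin{equation}\label{eq:main}
\|(u',Au)\|_\HH\sim\|f\|_\HH+\cN(f,u_0).
\end{equation}
\item For all $f\in\Co_c^\infty(\R_+,X)$, the solution with $u_0=0$ satisfies $\|Au\|_\HH\lesssim\|f\|_\HH+\cN(f,0)$.
\end{enumerate}
If these conditions hold and $\cN(f,u_0)<\infty$, then $u$ satisfies the trace estimate \eqref{eq:trace} and, for every $\beta\in(0,1)$,
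\begin{equation}\label{eq:mixed}
\|A^\beta u\|_{\Hd^{\alpha+1-\beta,q}_\gamma(\R_+,X)}\lesssim\|f\|_\HH+\cN(f,u_0).
\end{equation}
\end{theorem}

\begin{remark}
$\bullet$ For $\kappa-1<\alpha<\kappa$, we have $\cN(f,u_0)=\|u_0\|_{\DA(\theta,q)}$. In (iii), $\cN(f,0)=0$ unless $\alpha$ is critical.

$\bullet$ At critical orders the condition couples $f$ and $u_0$. For $\theta=1$ and $u_0\in\Do(A)$, we have $\cN(Au_0,u_0)=0$. On the other hand, $\cN(0,u_0)$ may be infinite, for instance if $A=-\Delta$ on $\Le^2(\R^d)$ and $q<2$. By Lemma~\ref{lem:osc}(i), a different choice of $\phi$ changes $\cN$ by at most $C\|f\|_\HH$.

$\bullet$ Estimate \eqref{eq:mixed} is the mixed derivative estimate of Theorem~\ref{thm:G}, in a form suited to general $X$. On representatives, $(-\partial_t)^{1-\beta}$ acts as the multiplier $(-i\operatorname{sgn}\xi)^{1-\beta}$, which is bounded when $X$ is UMD. The endpoints $\beta=0,1$ of Theorem~\ref{thm:G} are contained in \eqref{eq:main}.

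$\bullet$ The lower bound on $\alpha$ is sharp, already for $X=\mathbb C$ and $A=1$. Let $\alpha\leqslant\kappa-1$, so that $\theta\leqslant0$ and $m=0$ in Definition~\ref{def:H}. Choose $\eta\in\Co_c^\infty(\R)$ with $\eta(0)=1$ and with so many vanishing moments that $|D|^\alpha\eta$ and $|D|^\alpha\eta'$ are $O((1+|s|)^{-2})$. Put
\[
w_\lambda(t)=\frac1{\log\lambda}\int_{1/\lambda}^1\eta(t/\tau)\frac{\dd\tau}\tau,\qquad\lambda>e.
\]
Then $w_\lambda(0)=1$, while \eqref{eq:Mink} with $k=0$ gives $\|(w_\lambda',w_\lambda)\|_\HH\lesssim(\log\lambda)^{-1+1/q}$. Thus $f_\lambda=w'_\lambda+w_\lambda$ tends to $0$ in $\HH$. The solution with data $(f_\lambda,0)$ is $w_\lambda-e^{-t}$, and it does not tend to $0$ even in $\cD'(\R_+)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} (i) implies (ii). If $u',Au\in\HH$, then Proposition~\ref{prop:trace} and $f=u'+Au$ give $\|f\|_\HH+\cN(f,u_0)\lesssim\|(u',Au)\|_\HH$.

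Conversely, assume that $K:=\|f\|_\HH+\cN(f,u_0)<\infty$. Let $g$ be a representative of $f$ with $\|g\|_{\Le^q_\gamma}\leqslant2\|f\|_\HH$, and put $V=J_{m,\alpha}(g-Mg)$. By Lemma~\ref{lem:line}, both $V$ and $u^{(m+1)}$ solve $w'+Aw=f^{(m+1)}$ on $\R_+$. By Lemma~\ref{lem:orbit}, their difference $z:=u^{(m+1)}-V$ is an orbit, and
\[
z(\tau)=R(0,\tau)+\big(\pa{u^{(m+1)}}{E^{0,\tau}}-R(0,\tau)\big)-\pa V{E^{0,\tau}}.
\]
The three terms are estimated by \eqref{eq:NR}, Lemma~\ref{lem:key} and Lemma~\ref{lem:maj}, respectively. Hence
\begin{equation}\label{eq:z}
\|\tau^{m+1-\theta}z\|_*\lesssim K.
\end{equation}
By Lemma~\ref{lem:synth}, $z=J_{m,\alpha}g_1$ on $\R_+$ with $\|g_1\|_{\Le^q_\gamma}\lesssim K$. So $g-Mg+g_1$ is a representative of $u'$, and $Mg-g_1$ is a representative of $Au$. This proves \eqref{eq:main}.

\textbf{Step 2:} The mixed derivatives. We keep the notation of Step~1, and put $\alpha'=\alpha+1-\beta$ and $\theta'=\theta+1-\beta$. The function $A^\beta z$ is an orbit, and $\|A^\beta z(\tau)\|\lesssim\tau^{-\beta}\|z(\tau/2)\|$ by \eqref{eq:Bal}. Thus \eqref{eq:z} gives $\|\tau^{m+2-\theta'}A^\beta z\|_*\lesssim K$. Apply Lemma~\ref{lem:synth} with $(m+1,\alpha')$ in place of $(k,\alpha)$, and add the second identity in \eqref{eq:line}. We obtain
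\[
(A^\beta u)^{(m+1)}=J_{m+1,\alpha'}g_2\quad\text{on }\R_+,\qquad\|g_2\|_{\Le^q_\gamma}\lesssim K.
\]
If $\lfloor\theta'\rfloor=m+1$, this is \eqref{eq:mixed}.

Otherwise $\lfloor\theta'\rfloor=m$, that is, $\theta-m<\beta$. Then $A^\beta u^{(m)}-J_{m,\alpha'}g_2$ is a constant $c$ on $\R_+$, and we must show that $c=0$. Put $x_\tau=\pa{u^{(m)}}{\phi_{0,\tau}}$. By Lemma~\ref{lem:maj} for $u'$ and $Au$, and by \eqref{eq:av}, both $\partial_\tau x_\tau$ and $Ax_\tau$ are $O(\tau^{\theta-m-1})$. Hence $x_\tau=O(\tau^{\theta-m}\log\tau)$ as $\tau\to\infty$, and \eqref{eq:Bal} gives $A^\beta x_\tau=O(\tau^{\theta-m-\beta}\log\tau)$. Lemma~\ref{lem:maj} for the order $\alpha'$ gives $\pa{J_{m,\alpha'}g_2}{\phi_{0,\tau}}=O(\tau^{\theta-m-\beta})$. Both quantities tend to $0$, and their difference is $c$. So $c=0$.

\textbf{Step 3:} (ii) implies (iii), and (iii) implies (i). The first implication is immediate, since $\Co_c^\infty(\R_+,X)\subset\HH$ by \eqref{eq:inv}. For the second, we translate the data far from the origin.

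Fix an integer $\ell$ with $\ell+\alpha>2$ and $\ell+m-\alpha>2$. For $F\in\Co_c^\infty(\R,X)$ and $G\in\Co_c^\infty(\R)\otimes X^*$, put
\[
f=F^{(\ell)},\qquad\varphi=G^{(\ell)},\qquad g=|D|^\alpha f,\qquad\chi=J^\sharp_{m,\alpha}\varphi.
\]
By Lemma~\ref{lem:kernel}, $g$ and $\chi$ are $O((1+|s|)^{-2})$. For large $\lambda$, the functions $f_\lambda=f(\cdot-\lambda)$ and $\varphi(\cdot-\lambda)$ are supported in $(\lambda/2,\infty)$. The solution $u_\lambda$ with data $(f_\lambda,0)$ satisfies $Au_\lambda=(Mf)(\cdot-\lambda)$. By \eqref{eq:inv}, $g(\cdot-\lambda)$ is a representative of $f_\lambda$.

Moreover, $\cN(f_\lambda,0)\to0$ as $\lambda\to\infty$. Indeed, all the vectors $u_j$ vanish, and $\pa{f_\lambda^{(n)}}{\phi_{0,\tau}}$ is zero for $\tau\leqslant\lambda$ and is $O(1/\tau)$ uniformly in $\lambda$.

Test any representative of $Au_\lambda$ against $\chi(\cdot-\lambda)$ and take the infimum. H\"older's inequality and (iii) give
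\[
\Big|\int_\R\pa{(Mf)^{(m)}}\varphi\dd s\Big|\lesssim\Big(\big\||s+\lambda|^{\gamma/q}g\big\|_{\Le^q}+\cN(f_\lambda,0)\Big)\big\||s+\lambda|^{-\gamma/q}\chi\big\|_{\Le^{q'}}.
\]
As $\lambda\to\infty$,
\[
\big\||1+s/\lambda|^{\gamma/q}g\big\|_{\Le^q}\to\|g\|_{\Le^q},\qquad\big\||1+s/\lambda|^{-\gamma/q}\chi\big\|_{\Le^{q'}}\to\|\chi\|_{\Le^{q'}}.
\]
This follows by dominated convergence, except for the region $|s+\lambda|<\lambda/2$ in the second integral. That region contributes $O(\lambda^{1-2q'})$, because $\gamma q'/q<1$. Therefore
\begin{equation}\label{eq:bil}
\Big|\int_\R\pa{(Mf)^{(m)}}\varphi\dd s\Big|\lesssim\|g\|_{\Le^q}\|\chi\|_{\Le^{q'}}.
\end{equation}

Both sides of \eqref{eq:bil} are continuous in $F$ and $G$ for the Schwartz topology. On the left this holds because $\mu$ is bounded. On the right, the symbols of $F\mapsto g$ and $G\mapsto\chi$ are $\Co^2$ with polynomially bounded derivatives. So \eqref{eq:bil} holds for $F\in\cS_0(\R,X)$ and $G\in\cS_0(\R)\otimes X^*$. Then $g$ and $\chi$ range over these same classes, and the integral equals $\int\pa{Mg}\chi\dd s$.

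The space $\cS_0(\R)\otimes X^*$ is dense in $\Le^{q'}(\R,X^*)$, which is norming for $\Le^q(\R,X)$. Hence $\|Mg\|_{\Le^q}\lesssim\|g\|_{\Le^q}$ on $\cS_0(\R,X)$. Finally, for $g\in\Co_c^\infty(\R,X)$, the functions $g_j$ of \eqref{eq:dense} converge to $g$ in $\Le^q$, and $Mg_j\to Mg$ uniformly. Fatou's lemma gives the same bound for $g$, which proves (i).
\end{proof}

We end with the range of Theorem~\ref{thm:G}, including finite intervals and initial values outside $X$. As in \cite{Gau23}, the mild solution for $u_0\in X+\Do(\mathring A)$ is $u=e^{-tA}u_0+v$, where $v$ has data $(f,0)$, and $Au$ stands for $\mathring Ae^{-tA}u_0+Av$.

\begin{corollary}\label{cor:range}
Let $A$ have $\Le^q$-maximal regularity on a Banach space $X$. Let $\kappa-1<\alpha<\kappa$ and $I=(0,T)$ with $T\in(0,\infty]$. Let $f\in\Hd^{\alpha,q}_\gamma(I,X)$ and $u_0\in\DA(\theta,q)$, where $u_0\in X$ or \textup{(H)} holds. Then the mild solution is continuous on $\overline I$ with values in $\DA(\theta,q)$, and
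\[
\sup_{t\in\overline I}\|u(t)\|_{\DA(\theta,q)}+\|(u',Au)\|_{\Hd^{\alpha,q}_\gamma(I,X)}\lesssim\|f\|_{\Hd^{\alpha,q}_\gamma(I,X)}+\|u_0\|_{\DA(\theta,q)},
\]
with a constant independent of $T$. If $u_0\in X$, then \eqref{eq:mixed} holds on $I$ as well. If $T=\infty$, then also
\begin{equation}\label{eq:left}
\sup_{t\geqslant0}\|u(t)\|_{\DA(\theta,q)}\lesssim\|(u',Au)\|_\HH.
\end{equation}
\end{corollary}

\begin{proof}
Here $m=n=0$. A representative of $f$ extends it to $\R_+$ with comparable norm, and the solution on $I$ does not depend on the extension. So we may assume that $T=\infty$.

Theorem~\ref{thm:main} and Proposition~\ref{prop:trace} give the assertions for $v$. By \eqref{eq:ext}, $z(t)=\mathring Ae^{-tA}u_0$ is an orbit. Lemma~\ref{lem:synth} in one direction, and Lemmas~\ref{lem:orbit} and~\ref{lem:maj} in the other, give
\[
\|z\|_\HH\sim\|\tau^{1-\theta}z\|_*=\|u_0\|_{\DA(\theta,q)}.
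\]
Also $\mathring Ae^{-\tau A}e^{-tA}u_0=e^{-tA}z(\tau)$. Hence $t\mapsto e^{-tA}u_0$ is bounded in $\DA(\theta,q)$ by $C\|u_0\|_{\DA(\theta,q)}$, and it is continuous by dominated convergence. This proves the first estimate. Finally,
\[
\|u_0\|_{\DA(\theta,q)}\lesssim\|Au\|_\HH+\|Av\|_\HH\lesssim\|Au\|_\HH+\|f\|_\HH\lesssim\|(u',Au)\|_\HH,
\]
which gives \eqref{eq:left}.
\end{proof}

\begin{remark}
Estimate \eqref{eq:left} has no analogue on $(0,T)$ with a constant independent of $T$. For $X=\mathbb C$, $A=1$ and $u\equiv1$, its right-hand side would be $O(T^{\kappa-\alpha})$ as $T\to0$. The corresponding inequality in \cite[Theorem~4.7]{Gau23} should therefore be read with $T=\infty$, the case treated in its proof.
\end{remark}

\end{document}
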